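# The cell-centred V-cycle on the Poisson equation: divergence for every smoothing count, a sharp log log law, and a cure

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been open since the work of Bramble, Ewing, Pasciak and Shen (1996) whether the standard cell-centred multigrid V-cycle converges uniformly on the Poisson equation. We prove that it does not, for any fixed number of smoothing steps. It diverges on deep hierarchies with Richardson or damped Jacobi smoothing in dimension $d\ge2$, and with lexicographic, symmetric or red–black Gauss–Seidel in dimension $d\ge3$. For Richardson smoothing we find the exact scaling limit of the convergence factor. It shows that, for $\mathcal N$ unknowns, $c\log\log\mathcal N+O(1)$ steps are necessary and sufficient, with $c$ explicit. In contrast, red–black Gauss–Seidel with sufficiently many sweeps converges uniformly in two dimensions. In three dimensions, changing one relaxation parameter makes the $V(2,2)$-cycle uniformly convergent.

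## 1. Introduction

### 1.1 The algorithm

Let $\Omega=(0,1)^d$, and let $V_\ell$ be the space of functions constant on the dyadic cells of side $h=h_\ell=2^{-\ell}$. The cell-centred Laplacian is
$$(A_\ell v)(x)=h^{-2}\sum_{y\sim x}(v(x)-v(y)),$$
with ghost value $v(y)=-v(x)$ across $\partial\Omega$. The prolongation $P:V_{\ell-1}\to V_\ell$ is the inclusion, and the restriction $R$ is cell averaging.

The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, adjoints, and operator inequalities refer to the energy products $(A_\ell v,w)_{L^2}$. Thus $P^*=A_{\ell-1}^{-1}RA_\ell$.

Let $S=S_\ell$ be the error operator of the whole post-smoothing phase. The symmetric V-cycle pre-smooths with $S^*$. Its error operator is given by $E_0=0$ and
$$E_\ell=S(I-PP^*)S^*+SPE_{\ell-1}P^*S^*. \tag{1}$$
It is self-adjoint, and the cycle on level $L$ converges exactly when the spectral radius $\rho(E_L)$ is less than $1$. The preconditioned operator $N_\ell=I-E_\ell$ satisfies
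$$N_\ell=(I-SS^*)+SPN_{\ell-1}P^*S^*. \tag{2}$$
Put $T=h^2A_\ell/4$. Its spectrum lies in $(0,d]$, and the standard Richardson step is $I-A_\ell/\rho(A_\ell)=I-T/d$.

### 1.2 Previous results

Bramble, Ewing, Pasciak and Shen [1], using the framework of [2], proved level-independent bounds for the W-cycle and the variable V-cycle. The standard V-cycle was left open. Kwak [7] obtained V-cycle results after replacing $P$ by a weighted prolongation, and observed numerically that the standard cycle deteriorates. Fourier analyses [6, 9, 10] show that the piecewise constant transfers are of borderline order and that the relaxation pattern matters. For several other non-Galerkin hierarchies, the V-cycle does converge uniformly with enough smoothing [3, 5].

The strongest negative result is due to Wong [13]. He gave algebraic counterexamples to the axiomatic theory, which depend on the smoothing count $m$. He also proved divergence for $m=1$ on a one-dimensional problem with a coefficient jump $\kappa\ge3$. He left the constant-coefficient problem open and posed three further problems [13, §6.3]:

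1. Does some fixed $m$, depending on the constants in the axioms, restore uniform convergence? He conjectured that it does.
2. Does geometric divergence occur for two-dimensional interface problems?
3. Does divergence occur for every $\kappa>1$?

We settle all of these questions.

### 1.3 Results

The divergence is local, so we state it more generally. Let $\Omega$ be any bounded domain made of coarsest-level cubes, and let
$$(A_\ell v)(x)=h^{-2}\sum_{y\sim x}a_\ell(x,y)(v(x)-v(y)).$$
The symmetric face coefficients $a_\ell$ lie in a fixed compact subset of $(0,\infty)$. Boundary faces are Dirichlet or Neumann, and each $A_\ell$ is positive definite. Call an interior point $x_0$ *regular* if $a_\ell(x,y)$ tends to a limit $a(x_0)$ as $\ell\to\infty$ and $x\to x_0$.

**Theorem 1 (divergence).** Suppose there is a regular point $x_0$. Fix any $m\ge1$, and let $S$ consist of $m$ sweeps of one of the following.

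* **(i)** Richardson, $I-A_\ell/\Lambda_\ell$, with $\rho(A_\ell)/\Lambda_\ell$ in a fixed compact subset of $(0,2)$. If $d=1$, assume also that $\Lambda_\ell\ge\rho(A_\ell)$ and that $a(x_1)>a(x_0)$ at some regular point $x_1$.
* **(ii)** Damped Jacobi with $0<\omega<1$, where $d\ge2$.
* **(iii)** Red–black Gauss–Seidel, or lexicographic Gauss–Seidel with each sweep forward or backward, where $d\ge3$.

Then $\rho(E_L)\to\infty$ and $\operatorname{cond}(N_L)\to\infty$. If the coefficients are constant near $x_0$ and the smoother is not lexicographic, both grow geometrically in $L$.

The next two theorems concern the Poisson problem of §1.1. Define
$$\sigma=\prod_{j\ge1}\Big(1-\tau\sin^2\frac{\pi}{2^j}\Big),\qquad \Psi(r)=\frac12\Big(\log(1+r)-\frac r{1+r}\Big).$$
The function $\Psi$ is an increasing bijection of $[0,\infty]$.

**Theorem 2 (exact scaling law).** Let $S=(I-\tau T)^m$ with fixed $0<\tau<\min(1,2/d)$. If $m\to\infty$ and $L\sigma^{2m}\to t\in[0,\infty]$, then
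$$\rho(E_L)\to\Psi^{-1}(t).$$
Consequently, put $t_*=\Psi(1)=(2\log2-1)/4$. For each $\eta>0$ and all large $L$, the cycle converges if $L\sigma^{2m}\le t_*-\eta$ and diverges if $L\sigma^{2m}\ge t_*+\eta$. The least convergent smoothing count is
$$\frac{\log L}{2\log(1/\sigma)}+O(1).$$

Since $\mathcal N=2^{dL}$, the cheapest convergent cycle of this type costs $\Theta(\mathcal N\log\log\mathcal N)$. The law also suggests why the divergence is easy to miss. For $d=2$ and $\tau=4/5$ one has $\sigma\approx0.102$, and the asymptotic critical depth $t_*\sigma^{-2m}$ is about $9$ at $m=1$ and $900$ at $m=2$.

**Theorem 3 (uniform convergence).** The following hold for every $L$, with positive constants independent of $L$ and $m$.

* **(a)** For $d=1$ and $m\ge1$ standard Richardson steps, $-\frac12\le E_L\le\frac14$.
* **(b)** For $d=2$ and $m\ge m_0$ ordinary red–black Gauss–Seidel sweeps, $\rho(E_L)\le Cm^{-1/2}$.
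* **(c)** Take $m$ red–black sweeps, but use the step size $h^2/4$ in the first half-sweep after prolongation. If $d=2$ and $m\ge1$, or $d=3$ and $m\ge2$, then $-\frac12\le E_L\le1-c$.
* **(d)** For any $d$, $S=(I-T/d)^m(I-T)$ and $m\ge m_0(d)$, we have $\rho(E_L)\le C/m$.

For $d=2$, the change in (c) affects only boundary cells. For $d=3$, it over-relaxes the interior cells of one half-sweep by $3/2$. It adds no work.

One mechanism underlies all three theorems. The prolongation of a linear function is that function plus a sawtooth $(-1)^{x_i}$, on which $T=1$. Each level creates a new sawtooth. The smoothers of Theorem 1 only damp it, and the remainders accumulate. Those of Theorem 3 annihilate it.

**Corollary 4.** Under the axioms $(G3)$, $(R)$, $(A2)_\alpha$ of [13], recalled in §6, a threshold $m_0(C_R,C_{A2},\alpha)$ for uniform V-cycle convergence exists if and only if $\alpha>\frac12$.

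**Borrowed ideas.** Studying the energy of iterated prolongations follows Oswald [11]. The path sums in §2 are the transfer operators of subdivision theory; see [4] for the link between subdivision and Galerkin multigrid. Lemma 5 is a two-sided form of McCormick's argument [8]. The operator $(I-T)P$ is a smoothed prolongation in the sense of [12], and for $d=2$ it has Kwak's interior weights.

## 2. Proof of Theorem 1

Constants in this section may depend on $m$.

### Step 1: reduction to iterated prolongations

Let $D$ be the diagonal of $A=A_\ell$. Every sweep $K$ under consideration satisfies
$$I-KK^*\ge cD^{-1}A.$$
For Richardson and Jacobi this follows from the parameter ranges and $\rho(D^{-1}A)\le2$. For Gauss–Seidel, write $K=I-M^{-1}A$ with $M$ the triangular part of $A$. Then $I-KK^*=M^{-1}DM^{-T}A$. Diagonal dominance gives $\|D^{-1/2}MD^{-1/2}\|_2\le2$, so $c=1/4$ works.

The same bound holds for $I-SS^*$, since $SS^*\le KK^*$ for the last sweep $K$. If $\mathbf 1_x$ is the indicator of the cell $x$, then
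$$\langle D^{-1}Av,v\rangle=\sum_x\langle v,\mathbf 1_x\rangle^2/\|\mathbf 1_x\|^2.$$
Put $F=S_LP\cdots S_{\ell+1}P$. By (2), $N_L\ge F(I-S_\ell S_\ell^*)F^*$. Hence, for any cell $x$ on a level $\ell\ge1$,
$$\lambda_{\max}(N_L)\ge c\,\|F\mathbf 1_x\|^2/\|\mathbf 1_x\|^2. \tag{3}$$
Also $0<\lambda_{\min}(N_L)\le1$, because $P^*S^*$ has a nontrivial kernel. It therefore suffices to bound (3) from below.

### Step 2: the infinite grid

Work on $\mathbb Z^d$ with constant coefficients, and set
$$\hat v(\theta)=\sum_x v(x)e^{-\mathrm ix\cdot\theta},\qquad \lambda(\theta)=\sum_l\sin^2\frac{\theta_l}2,\qquad p(\theta)=\prod_l\frac{1+e^{-\mathrm i\theta_l}}2.$$
Then $\widehat{SPv}(\theta)=2^db(\theta)\hat v(2\theta)$, with the following masks $b$.

*Richardson and Jacobi.* Here $b=(1-\tau\lambda)^mp$. In case (ii), $\tau=2\omega/d<1$. In case (i), $\tau=4a(x_0)/(\Lambda_\ell h_\ell^2)$. Testing with a checkerboard on a large box of cells gives $\liminf h_\ell^2\rho(A_\ell)\ge4d\,a(x_1)$ for every regular point $x_1$. So on all sufficiently fine levels, $\tau$ lies in a fixed compact subset of $(0,1)$.

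*Lexicographic Gauss–Seidel.* Here $b$ is $p$ times $m$ factors, each equal to $\sum_le^{\mathrm i\theta_l}/(2d-\sum_le^{-\mathrm i\theta_l})$ or its conjugate. On a coordinate axis the numerator has modulus at least $d-2>0$.

*Red–black Gauss–Seidel.* Neighbour averaging has symbol $\mu=1-2\lambda/d$. After $m$ sweeps, the two colours carry the $(2m-1)$-fold and the $2m$-fold average. Hence
$$b(\theta)=\tfrac12\mu^{2m-1}(1+\mu)\big(p(\theta)\pm p(\theta+(\pi,\dots,\pi))\big).$$
On a coordinate axis $\mu\ge1-2/d>0$, and the shifted term vanishes there to order $d-1\ge2$.

In every case $b(0)=1$, and for each $i$
$$b(\theta)=k(\theta)p(\theta)+O\big(\operatorname{dist}(\theta,\mathbb Re_i)^2\big),\qquad |k|\ge c\ \text{ on }\mathbb Re_i. \tag{4}$$
The masks may vary with the level, but these bounds and the $C^1$ bounds of $b$ and $k$ are uniform.

A *path* from $\theta^0$ is a sequence $\theta^0,\dots,\theta^n$ in the torus with $2\theta^j=\theta^{j-1}$. Give it the weight $\prod_{j=1}^nW(\theta^j)$, where
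$$W(\theta)=\frac{4\lambda(\theta)}{\lambda(2\theta)}|b(\theta)|^2\ \ge\ |b(\theta)|^2$$
uses the mask of the corresponding level. Let $\Phi_n(\theta)$ be the total weight of the paths of length $n$ from $\theta$. With $n=L-\ell$, Parseval's identity and a change of variables give
$$\|F\mathbf 1_0\|^2/\|\mathbf 1_0\|^2=\int\lambda\Phi_n\Big/\int\lambda. \tag{5}$$

### Step 3: geometric growth

Let $B=\{0<|\theta|\le\epsilon\}$, with $\epsilon$ small. On $B$ we have $W\ge1-C|\theta|$. So every *halving path* $\theta,\theta/2,\theta/4,\dots$ from $B$ has weight at least $1/2$.

Choose $q$ with $2^{-q}(2\pi+\epsilon)\le\epsilon$. Given $\theta\in B$, choose $i$ maximising $|\theta_i|$. The *excursion* from $\theta$ is the path
$$\theta^j=2^{-j}(\theta+2\pi e_i),\qquad1\le j\le q.$$
It ends in $B$, and its weight is bounded below independently of $\theta$:

* At the first step, (4) gives $|b(\theta^1)|\ge c|\theta|$, while $\lambda(\theta^1)\ge\frac12$ and $\lambda(\theta)\le|\theta|^2/4$.
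* The later points lie within $\epsilon$ of the segment $[0,\pi/2]e_i$, where $|b|\ge c$.

Let $z_n$ be the infimum of $\Phi_n$ over $B$ and over all permitted sequences of masks. Consider paths that halve $j$ times, make an excursion, and then continue arbitrarily. These families are disjoint for different $j$. With $Z_n=z_0+\dots+z_n$, this gives $z_n\ge cZ_{n-q}$, and therefore $Z_n\ge(1+c)Z_{n-q}$. Since $z_0=1$, the ratio (5) is at least $c\gamma^n$ for some $\gamma>1$.

### Step 4: return to $\Omega$

Take $x$ in (3) to be a cell whose closure contains $x_0$. For a non-lexicographic smoother, $F\mathbf 1_x$ is supported within $O(mh_\ell)$ of $x_0$, whatever $L$ is. If the coefficients are constant near $x_0$, fix $\ell$ large. Then (5) applies exactly, and $\lambda_{\max}(N_L)\ge c\gamma^{L-\ell}$.

In general, fix $n$, let $\ell=L-n\to\infty$, and re-index the grids around $x$. Pass to a subsequence along which the $n$ relaxation parameters and sweep patterns converge. Each matrix entry of each sweep then converges to its infinite-grid value. For lexicographic sweeps this holds because an entry is a finite sum over monotone lattice paths.

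The rows also converge in $\ell^1$. This is clear for finite stencils. Lexicographic rows are nonnegative with sums at most $1$, and their limits have sum $1$, so Scheffé's lemma applies.

It follows that $F\mathbf 1_x$ converges pointwise to its infinite-grid counterpart. Fatou's lemma, applied to the energy as a sum over faces, gives $\liminf_L\lambda_{\max}(N_L)\ge c\gamma^n$. Since $n$ is arbitrary, the theorem follows. ∎

## 3. The sine modes form a forest

In §§3–5 we work on the cube of §1.1. The eigenfunctions of $T$ are $\prod_i\sin(\pi k_ix_i)$, $1\le k_i\le2^\ell$, sampled at cell centres. Label a mode by $s_i=\sin^2(\pi k_ih/2)\in(0,1]$. Its eigenvalue is $|s|=\sum_is_i$.

Restriction maps this mode to $\prod_i\sqrt{1-s_i}$ times the coarse mode with label $(4s_i(1-s_i))_i$, its *parent*. A mode with some $s_i=1$ restricts to zero; call it an *orphan*.

Conversely, let $g(x)=(1-\sqrt{1-x})/2$. For any $s\in(0,1]^d$ and $J\subset\{1,\dots,d\}$, define the *child* $s^J$ by
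$$s^J_i=g(s_i)\quad(i\notin J),\qquad s^J_i=1-g(s_i)\quad(i\in J).$$
Call $s^\emptyset$ the *principal* child. Put
$$\lambda_J=|s^J|,\qquad\lambda=\lambda_\emptyset,\qquad w_J=\frac{\lambda_J\prod_i(1-s_i^J)}{\sum_is_i^J(1-s_i^J)}.$$

Expand $v\in V_\ell$ in the energy-orthonormal sine basis. If a coarse mode $s$ has $j$ coordinates equal to $1$, each of its children occurs $2^j$ times in the list $(s^J)$. Let $\xi_J$ be $2^{-j/2}$ times the coefficient of $v$ on $s^J$. The children of $s$ then contribute $\sum_J\xi_J^2$ to $\|v\|^2$. The unnormalised mode $s$ has squared $L^2$ norm $2^{j-d}$, and its children have squared norm $2^{-d}$. Therefore
$$\text{the coefficient of }P^*v\text{ on }s\text{ is }\sum_J\sqrt{w_J}\,\xi_J. \tag{6}$$

Let $X=\sum X_i$, where the $X_i$ are independent, and $X_i$ equals $g(s_i)$ with probability $1-g(s_i)$ and $1-g(s_i)$ otherwise. Put $r_i=s_i/4$, so that $\mathbb EX_i=2r_i$. For any function $f$,
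$$\sum_Jw_Jf(\lambda_J)=\mathbb E[Xf(X)]\Big/\sum_ir_i. \tag{7}$$
These formulas and $x/4\le g(x)\le x/2$ give
$$0\le w_J\le1,\qquad\sum_Jw_J=2,\qquad w_\emptyset\ge1-\lambda,\qquad |s|/4\le\lambda\le|s|/2. \tag{8}$$
In particular $P^*P=2I$.

For $J\ne\emptyset$ we have $\lambda_J\ge\frac12$. Since the denominator of $w_J$ is at least $\lambda/2$, we also have
$$|1-\lambda_J|\le\lambda\ \ (|J|=1),\qquad w_J\le d\lambda\ \ (|J|\ge2),\qquad w_J\le2ds_l/\lambda\ \ (l\in J). \tag{9}$$

## 4. Proof of Theorem 2

Let $\kappa(s)=(1-\tau|s|)^{2m}$. Since $\tau d<2$, we have $\kappa(s)\le e^{-cm|s|}$. Along a chain of principal children, $|s|$ at least halves at each step. Along any such chain, therefore,
$$\sum|s|\,\kappa(s)\le C/m. \tag{10}$$
Put
$$\delta=e^{-m^2},\qquad q=\lceil\log m\rceil,\qquad\nu_j=\sin^2(\pi/2^{j+1}),\qquad\kappa_j=(1-\tau\nu_j)^{2m}.$$
Then $g(\nu_j)=\nu_{j+1}$. Since $m4^{-q}\to0$,
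$$\kappa_0\kappa_1\cdots\kappa_q=(1+o(1))\sigma^{2m}. \tag{11}$$
All $o(1)$ terms refer to $m\to\infty$ and are uniform in the level and the mode. We will use the identities
$$\Psi(r)=\int_{1/r}^\infty\frac{du}{2u(1+u)^2}=\int_{1/(1+r)}^1\frac{1-y}{2y}\,dy. \tag{12}$$

### 4.1 Upper bound

Let $t<\Psi(r)<\infty$. We show that $\rho(E_L)\le r$ for large $m$. By (12), for small $\eta>0$ the solution of
$$\alpha'=(2+\eta)\alpha(1+\alpha)^2,\qquad\alpha(0)=1/r+\eta,$$
exists on $[0,t+\eta]$. Put $U=\alpha(t+\eta)$. Constants may depend on $r$ and $U$.

Define positive functions $u_n$ on $(0,1]^d$, starting from $u_0=1/r$. As long as $u_n\le U$, put
$$x_J=\kappa(s^J)u_n(s^J),\qquad\tilde x=\frac{x_\emptyset}{1-\lambda x_\emptyset},\qquad b=\sum_{J\ne\emptyset}\frac{w_Jx_J}{1-x_J},$$
$$u_{n+1}(s)=\tilde x+\frac{b(1+\tilde x)^2}{1-b(1+\tilde x)}.$$
This is well defined for large $m$, since $\lambda x_\emptyset\le C/m$ and $x_J\le Ce^{-cm}$ for $J\neq\emptyset$. With $\beta=\sum_{J\ne\emptyset}w_Jx_J$, it satisfies
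$$u_{n+1}(s)\le x_\emptyset\big(1+C\lambda\kappa(s^\emptyset)\big)+(1+C/m)(1+x_\emptyset)^2\beta. \tag{13}$$

**Claim A.** Suppose $u_n\le U$ for all $n\le L$. If $v\in V_\ell$ has coefficients $v_s$, then
$$|\langle E_\ell v,v\rangle|\le\sum_sv_s^2/u_{L-\ell}(s).$$
In particular $\rho(E_L)\le r$.

*Proof.* Induct on $\ell$, using (1) and (6), with $n=L-\ell$. An orphan contributes $\kappa v_s^2\le v_s^2/U$. For the children of $s$, let $\zeta_J=(1-\tau\lambda_J)^m\xi_J$ and $p=\sum\sqrt{w_J}\zeta_J$. We need
$$\Big|\sum_J\zeta_J^2-p^2\Big|+\frac{p^2}{u_{n+1}(s)}\le\sum_J\frac{\zeta_J^2}{x_J}.$$
Terms with $x_J=0$ have $\zeta_J=0$ and are omitted.

Put $a=\sqrt{w_\emptyset}\zeta_\emptyset$. By Cauchy–Schwarz, $(p-a)^2\le b\sum_{J\ne\emptyset}(1/x_J-1)\zeta_J^2$. Since $0\le1-w_\emptyset\le\lambda$, it suffices to prove, for both signs,
$$\pm(p^2-a^2)+p^2/u_{n+1}(s)\le a^2/\tilde x+(p-a)^2/b.$$
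If $b=0$, then $p=a$ and $u_{n+1}(s)=\tilde x$, and we are done. Otherwise put $c_\pm=1/\tilde x\pm1$. Then $1+c_\pm b>0$, and
$$\min_a\big[c_\pm a^2+(p-a)^2/b\big]=c_\pm p^2/(1+c_\pm b).$$
So the inequality holds provided
$$u_{n+1}(s)\ge\tilde x+\frac{b(1\pm\tilde x)^2}{1-b(\tilde x\pm1)},$$
which is true by definition. ∎

Let $M_n=\max_{j\le n}\sup u_j$, so that $M_n\ge1/r$.

**Claim B.** If $n\ge q$, $M_n\le U$ and $|s|\le\delta$, then $\beta\le(2+o(1))\sigma^{2m}M_n$.

*Proof.* Fix $i$. Let $Z_j$ be the set of labels $z$ with
$$z_i\ge\nu_j-\delta_j,\qquad\sum_{l\ne i}z_l\le\delta,$$
where $\delta_0=\delta$ and $\delta_j=\sqrt\delta$ for $j\ge1$. Then $s^{\{i\}}\in Z_0$, and $\kappa\le(1+Cm\sqrt\delta)\kappa_j$ on $Z_j$.

Let $z\in Z_j$ with $j<q$. The children $z^\emptyset$ and $z^{\{i\}}$ lie in $Z_{j+1}$, because $g(1-\delta)=(1-\sqrt\delta)/2$ and $g'\le1$ on $[0,\frac34]$. By (9), all other children have weight at most $C4^q\delta$. For $j\ge1$ we also have $\kappa(z^{\{i\}})\le\kappa_1\le e^{-cm}\kappa_{j+1}$.

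Writing $\mu_j=\sup_{Z_j}u_{n-j}$, we obtain from (13)
$$\mu_j\le(1+C/m)\kappa_{j+1}\mu_{j+1}+C4^q\delta\qquad(1\le j<q),$$
$$\mu_0\le(2+C/m)\kappa_1\mu_1+C4^q\delta.$$
In the last line both children count, and $x_\emptyset$ is exponentially small. Since $\mu_q\le M_n$, (11) gives $x_{\{i\}}\le(2+o(1))\sigma^{2m}M_n$ at $s$.

Finally, $\sum_iw_{\{i\}}\le1+\delta$ by (8), and the terms with $|J|\ge2$ contribute $O(\delta)$ by (9). ∎

Suppose $M_{n-1}\le U$. Apply (13) repeatedly along the principal chain from an arbitrary $s$. Claim B applies at all but $O(m^2)$ steps, and at the exceptional steps $\beta\le Ce^{-cm}$. Together with (10), this gives
$$M_n\le1/r+o(1)+(2+o(1))\sigma^{2m}\sum_{j<n}M_j(1+M_j)^2.$$
For large $m$, induction now gives $M_n\le\alpha(n\sigma^{2m})\le U$ for all $n\le L$. Claim A completes the upper bound.

### 4.2 Lower bound

Let $0<\Psi(r)<t'<t$. Suppose, for a contradiction, that $N_L<1+r$ along a subsequence.

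**Elimination.** Put $G(x,y)=xy/(1-y+xy)$. Let $Y=\operatorname{diag}(y(s))\ge0$ satisfy $Y^{1/2}N_\ell Y^{1/2}<I$. By (2), the diagonal operator $\Delta=I-Y(I-S^2)$ is positive definite, and $QN_{\ell-1}Q^*<I$ for $Q=\Delta^{-1/2}Y^{1/2}SP$. Hence $Y'=Q^*Q$ satisfies the same condition on level $\ell-1$. By (6), it is diagonal with entries
$$y'(s)=\sum_Jw_J\,G\big(\kappa(s^J),y(s^J)\big). \tag{14}$$
Starting from $y_0=1/(1+r)$ on level $L$, we obtain functions $y_n$ on the levels $L-n$. For $n\le t'\sigma^{-2m}$, let $z_n$ be the minimum of $y_n$ over the modes with $|s|\le\delta$. For large $m$, the lowest mode is among these.

**An upper bound for $z_n$.** Let $d_\ell\ge0$ be the diagonal entry of $N_\ell$ at the lowest mode $s$. The lowest modes form a principal chain, so (2) and (8) give
$$(1-d_\ell)_+\le|s|\kappa(s)+(1-d_{\ell-1})_+,\qquad d_0=1.$$
By (10), $d_\ell\ge1-C/m$. Since $z_nd_{L-n}<1$, we conclude that
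$$z_n\le1+o(1). \tag{15}$$

**Growth of $z_n$.** Where its denominator is positive, $G(x,y)$ increases in $y$ and is at least $xy$. For $x,x',w,y\in(0,1]$,
$$G(x,G(x',y))=G(xx',y),\qquad wG(x,y)\ge G(x,wy). \tag{16}$$

Let $|s|\le\delta$. The principal child contributes at least $(1-Cm\delta)z_n$ to $y_{n+1}(s)$. Hence
$$\hat z_n=(1-Cm\delta)^{-n}z_n=(1+o(1))z_n$$
is nondecreasing.

Now let $n\ge q':=2m^2$. From $s^{\{i\}}$, follow two paths of length $q'$. Their first steps go to the children indexed by $\emptyset$ and by $\{i\}$. All later steps are principal. Both paths end at modes of size at most $\delta$.

At depth $1\le j\le q$, the $i$th coordinate is within $\sqrt\delta$ of $\nu_j$, and the others sum to at most $\delta$. So $w\ge1-C4^q\delta$ and $\kappa=(1+O(m\sqrt\delta))\kappa_j$ there. Beyond depth $q$, the sizes of the modes sum to $O(4^{-q})$. On each path, therefore,
$$\prod w=1-o(1),\qquad\prod\kappa=(1+o(1))\sigma^{2m}/\kappa_0=o(1).$$
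Also $\kappa(s^{\{i\}})=(1+o(1))\kappa_0$, and $\sum_iw_{\{i\}}\ge1-C\delta$ by (8) and (9).

Apply (14) and (16) along these paths. For each fixed $y\in(0,1]$, we obtain
$$\hat z_{n-q'}\ge y\quad\Longrightarrow\quad\hat z_{n+1}-\hat z_n\ge\frac{2y\,\sigma^{2m}}{1-y+o(1)}.$$

Fix a partition $1/(1+r)=a_0<\dots<a_k=1$. The sequence $\hat z_n$ spends at most
$$q'+1+\sigma^{-2m}(a_{j+1}-a_j)\frac{1-a_j+o(1)}{2a_j}$$
steps in $[a_j,a_{j+1})$. It spends $o(\sigma^{-2m})$ steps in $[1,2)$, and by (15) it never reaches $2$. Add these counts, let $m\to\infty$, and refine the partition. By (12) we get $t'\le\Psi(r)$, a contradiction.

This proves the limit. The threshold statement follows by passing to subsequences, using Theorem 1 when $m$ stays bounded. ∎

## 5. Proof of Theorem 3

Write $E^{TG}=S(I-PP^*)S^*$ and $H=(I-T)(I-PP^*)(I-T)$. Let $(v,w)=4h^{d-2}\sum_xv(x)w(x)$, with norm $\|\cdot\|_0$. Then $\langle v,w\rangle=(Tv,w)$ and $\langle Tv,v\rangle=\|Tv\|_0^2$.

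### 5.1 Three lemmas

**Lemma 5.** Let $0\le c_-<1$ and $c_+\ge0$. Suppose that on every level
$$-c_-(I-SS^*)\le E^{TG}\le c_+(I-SS^*).$$
Then $-c_-/(1-c_-)\le E_\ell\le c_+/(1+c_+)$ for all $\ell$.

*Proof.* Let $\epsilon=c_+/(1+c_+)$. If $E_{\ell-1}\le\epsilon$, then (1) gives $E_\ell\le(1-\epsilon)E^{TG}+\epsilon SS^*\le\epsilon$. For the lower bound, take $\epsilon=-c_-/(1-c_-)$ and reverse the inequalities. ∎

**Lemma 6.** For every $d$,
$$|\langle Hv,v\rangle|\le C\|Tv\|_0^2,\qquad\|v-(I-T)PP^*v\|\le C\|Tv\|_0.$$

*Proof.* Orphans have eigenvalue at least $1$ and satisfy both bounds. On the children of one mode, $\|Tv\|_0^2$ is comparable to $\lambda\xi_\emptyset^2+\chi^2$, where $\chi^2=\sum_{J\ne\emptyset}\xi_J^2$. By (9),
$$\sqrt{w_J}\,|1-\lambda_J|\le C\sqrt\lambda\qquad(J\ne\emptyset).$$
Put $\zeta_J=(1-\lambda_J)\xi_J$ and $z=\sum_{J\ne\emptyset}\sqrt{w_J}\zeta_J$, so that $|z|\le C\sqrt\lambda\,\chi$. The form of $H$ is
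$$(1-w_\emptyset)\zeta_\emptyset^2+\sum_{J\ne\emptyset}\zeta_J^2-2\sqrt{w_\emptyset}\,\zeta_\emptyset z-z^2,$$
and each term is $O(\lambda\xi_\emptyset^2+\chi^2)$.

The coordinates of $v-(I-T)PP^*v$ are $\xi_J-(1-\lambda_J)\sqrt{w_J}\sum_{J'}\sqrt{w_{J'}}\xi_{J'}$. Each is $O(\sqrt\lambda|\xi_\emptyset|+\chi)$. For $J=\emptyset$ this uses $|1-(1-\lambda)w_\emptyset|\le2\lambda$. ∎

**Lemma 7.** Let $\varphi(x)=\frac23(2-x)$ if $d=2$, and $\varphi(x)=2/(3+2x)$ if $d=3$. Then
$$(I-T)PP^*(I-T)\le I-T\varphi(T).$$

*Proof.* The right side is positive definite. By (6) and Cauchy–Schwarz, it suffices to prove
$$\sum_J\frac{w_J(1-\lambda_J)^2}{1-\lambda_J\varphi(\lambda_J)}\le1. \tag{17}$$

*Case $d=2$.* Write $s^\emptyset=(a,b)$, $x=1-a-b$ and $y=|a-b|$. Then $x,y\ge0$ and $x+y\le1$. Direct substitution gives $w_\emptyset+w_{\{1,2\}}=w_{\{1\}}+w_{\{2\}}=1$. So (17) reads
$$\frac{3x^2}{1+2x^2}+\frac{3y^2}{1+2y^2}\le1,$$
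that is, $x^2+y^2+8x^2y^2\le1$. This holds because $xy\le\frac14$ gives $8x^2y^2\le2xy$.

*Case $d=3$.* Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the numbers $r_i\in(0,\frac14]$, and let $p_2=\sum r_i^2$. By (7), we must show that $\mathbb E[X(1-X)^2(1+\frac23X)]\le e_1$.

The first four moments of $X_i$ are $2r_i$, $r_i$, $r_i-2r_i^2$ and $r_i-3r_i^2$. By independence,
$$\begin{aligned}
\mathbb EX&=2e_1,\\
\mathbb EX^2&=e_1+8e_2,\\
\mathbb EX^3&=e_1-2p_2+12e_2+48e_3,\\
\mathbb EX^4&=e_1-3p_2+22e_2-16e_1e_2+192e_3.
\end{aligned}$$
The required expectation therefore equals
$$e_1-\tfrac43(p_2+8e_1e_2-84e_3).$$
By the AM–GM inequality, $e_1e_2\ge9e_3$ and $p_2\ge3e_3^{2/3}\ge12e_3$. So the bracket is nonnegative. ∎

### 5.2 Parts (a) and (d)

For (a), $I-T$ annihilates the orphan. On the two children of a mode, both weights are $1$, and the form of $H$ is $-2\lambda(1-\lambda)\xi_\emptyset\xi_{\{1\}}$. Since $\lambda(1-\lambda)\le\frac14$,
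$$9\lambda^2(1-\lambda)^2\le\big(1-(1-\lambda)^2\big)(1-\lambda^2).$$
Hence $\pm H\le\frac13(I-(I-T)^2)$. Multiplying on both sides by the contraction $(I-T)^{m-1}$ gives $\pm E^{TG}\le\frac13(I-SS^*)$. Apply Lemma 5.

For (d), put $K=I-T/d$. Lemma 6 gives $\pm E^{TG}\le CTK^{2m}$. On $[0,d)$ we have $(1-x/d)^{-2m}\ge1+2mx/d$ and $(1-x)^2\le1+dx$. So $I-SS^*\ge(m/d)TK^{2m}$ for $m\ge d^2$. Apply Lemma 5 with $c_\pm=Cd/m$.

### 5.3 Part (c)

Let $\Pi_r$ and $\Pi_b$ be the error operators of the exact half-sweeps. They are the energy-orthogonal projections onto the functions $v$ for which $Tv$ vanishes on the red cells and on the black cells, respectively. From now on $D$ is the diagonal of $T$. Its entries lie in $[d/2,3d/4]$.

The smoother is $S=(\Pi_b\Pi_r)^{m-1}\Pi_b(I-\mathbf 1_{\rm red}T)$. Given $v$, put
$$v'=\Pi_b(\Pi_r\Pi_b)^{m-1}v,\qquad f=Tv',\qquad\Delta=\|v\|^2-\|S^*v\|^2. \tag{18}$$
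Since $f$ is supported on red cells, $S^*v=(I-T)v'$. Thus $\langle E^{TG}v,v\rangle=\langle Hv',v'\rangle$.

No two red cells are adjacent, so $(Tf,f)=\bar D\|f\|_0^2$ for some $\bar D\in[d/2,3d/4]$. Hence
$$\Delta=\|v\|^2-\|v'\|^2+(2-\bar D)\|f\|_0^2. \tag{19}$$

The function $\varphi$ is convex, and $\varphi(x)\ge\frac23(2-x)$ for $x\ge d/2$. Lemma 7 and Jensen's inequality give
$$\langle Hv',v'\rangle\ge(\varphi(T)f,f)-(2-\bar D)\|f\|_0^2\ge-\tfrac13(2-\bar D)\|f\|_0^2\ge-\tfrac13\Delta.$$
So we may take $c_-=\frac13$ in Lemma 5. By Lemma 6, it remains to show that $\Delta\ge c\|f\|_0^2$.

For $d=2$ this follows from (19), since $2-\bar D\ge\frac12$.

For $d=3$ and $m\ge2$, write $v'=\Pi_bv''$, where $v''$ is in the range of $\Pi_r$ and $\|v''\|\le\|v\|$. Then
$$\|v\|^2-\|v'\|^2\ge\|v''-v'\|^2\ge\|(I-\Pi_r)v'\|^2=(D^{-1}f,f)\ge\tfrac49\|f\|_0^2.$$
Since $2-\bar D\ge-\frac14$, (19) gives $\Delta\ge\frac7{36}\|f\|_0^2$.

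### 5.4 Part (b)

Now $d=2$, $m\ge2$ and $S=(\Pi_b\Pi_r)^m$. This differs from (c) only at the boundary. We absorb the difference into the boundary form
$$\Gamma(v)=\sum_{\text{boundary faces}}v(\text{adjacent cell})^2\le\tfrac12\|v\|^2.$$
Keep the notation (18), and put $w=S^*v=v'-D^{-1}f$ and $u=P^*w$.

With $Z=\Pi_b\Pi_r\Pi_b$, we have $v'=Z^{m-1}v$ and $SS^*=Z^{2m-1}$. Since $0\le Z\le I$, the spectral theorem gives
$$\|v'-w\|^2=(D^{-1}f,f)=\langle(I-Z)Z^{2m-2}v,v\rangle\le\frac\Delta{2m-1},\qquad\|v-v'\|^2\le\Delta.$$
Hence
$$\|Tw\|_0\le C\|f\|_0,\qquad\|f\|_0^2\le C\Delta/m,\qquad\|v-w\|^2\le C\Delta. \tag{20}$$

**The two-grid term.** Write $w=(I-T)v'+e$, where $e=(I-D^{-1})f$ is supported on boundary cells. Then
$$\langle E^{TG}v,v\rangle=\langle Hv',v'\rangle+2(Tw-TPu,e)-\langle(I-PP^*)e,e\rangle.$$
On boundary cells, $TPu$ involves only the values of $u$ on coarse boundary cells. By Lemma 6 and (20),
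$$|\langle E^{TG}v,v\rangle|\le C\|f\|_0^2+C\|f\|_0\,\Gamma(u)^{1/2}. \tag{21}$$

**The boundary term.** The function $(I-T)Pu$ vanishes on corner cells. On any other boundary cell it equals $(U+U')/4$, where $U$ is the value on the parent cell and $U'$ is the value on the nearer neighbouring coarse cell along that side. Each coarse boundary face occurs at most twice in each role, so $\Gamma((I-T)Pu)\le\frac12\Gamma(u)$.

By Lemma 6 and (20), $\|v-(I-T)Pu\|^2\le C\Delta$. Therefore
$$\Gamma(v)\le\tfrac34\Gamma(u)+C\Delta. \tag{22}$$

**Induction.** Let $\eta=m^{-1/2}$ and $\epsilon=C_1\eta$, with $C_1\ge1$ chosen below. Take $m$ so large that $\epsilon\le1$. We claim that
$$|\langle E_\ell v,v\rangle|\le\epsilon\|v\|^2-\eta\Gamma(v).$$
This holds for $\ell=0$. For the inductive step, note that $\|u\|^2=\|v\|^2-\Delta-\langle E^{TG}v,v\rangle$. Then (1), (20)–(22) and Young's inequality give
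$$\begin{aligned}
|\langle E_\ell v,v\rangle|&\le\epsilon\|v\|^2-\epsilon\Delta+2|\langle E^{TG}v,v\rangle|-\eta\Gamma(u)\\
&\le\epsilon\|v\|^2-\epsilon\Delta+\frac{C\Delta}{\eta m}-\tfrac34\eta\Gamma(u)\\
&\le\epsilon\|v\|^2-\eta\Gamma(v)+(C\eta-\epsilon)\Delta.
\end{aligned}$$
The constant $C$ does not depend on $C_1$, so choosing $C_1\ge C$ closes the induction. ∎

## 6. Proof of Corollary 4

In [13] the $A_\ell$ are arbitrary symmetric positive definite matrices, $P$ has full rank, and $S=(I-A_\ell/\Lambda_\ell)^m$. Put $\Pi=A_{\ell-1}^{-1}RA_\ell$, $J=I-P\Pi$ and $\hat A=A_\ell/\rho(A_\ell)$. The error operator is $E_\ell=S(J+PE_{\ell-1}\Pi)S$. The axioms are:

* $(G3)$: $R$ is a fixed positive multiple of $P^T$, and $RA_\ell P=2A_{\ell-1}$.
* $(R)$: $\rho(A_\ell)\le\Lambda_\ell\le C_R\,\rho(A_\ell)$.
* $(A2)_\alpha$, for $0<\alpha\le1$: $|\langle Jv,v\rangle|\le C_{A2}^{2\alpha}\langle\hat Av,v\rangle^\alpha\|v\|^{2-2\alpha}$.

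**The case $\alpha\le\frac12$.** Consider the one-dimensional cell-centred hierarchy on $(-1,1)$ with coefficient $1$ on the left half, $3$ on the right half, and harmonic averaging at the interface. Take $\Lambda_\ell=\rho(A_\ell)$. By [13, Theorem 1.2], it satisfies the axioms for every $\alpha\le\frac12$ with level-independent constants. By Theorem 1(i), this single hierarchy has $\rho(E_L)\to\infty$ for every $m$. So no threshold exists.

**The case $\alpha>\frac12$.** By $(G3)$, $P\Pi$ is twice the energy-orthogonal projection onto the range of $P$. So $J$ is a self-adjoint involution. Also $\|P\|\,\|\Pi\|=2$.

Let $u$ be a unit eigenvector for the least eigenvalue $\lambda$ of $\hat A$, and put $v_\pm=u\pm\sqrt\lambda Ju$. Then
$$\langle Jv_+,v_+\rangle-\langle Jv_-,v_-\rangle=4\sqrt\lambda,\qquad\langle\hat Av_\pm,v_\pm\rangle\le4\lambda,\qquad\|v_\pm\|^2\le4.$$
Thus $(A2)_\alpha$ gives $2\sqrt\lambda\le4C_{A2}^{2\alpha}\lambda^\alpha$. Since $\alpha>\frac12$, this forces $\lambda\ge\lambda_0(C_{A2},\alpha)>0$ on every level.

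Choose $m_0$ with $(1-\lambda_0/C_R)^{2m_0}\le\frac14$. For $m\ge m_0$ we get $\|E_\ell\|\le\frac14(1+2\|E_{\ell-1}\|)$, and hence $\|E_\ell\|\le\frac12$ for all $\ell$. ∎

This answers Wong's first problem. A threshold exists only in the range where the axioms force the matrices to be uniformly well conditioned. His second and third problems are answered affirmatively by Theorem 1(i).
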